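\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\tht}{\theta}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title{A monotonicity proof of strong illposedness for SQG in $H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Jeong and Kim on norm inflation and
nonexistence for the inviscid surface quasi-geostrophic (SQG) equation in the
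critical space $H^2(\bbT^2)$. Both follow from a differential inequality for one
weighted integral of the solution. The proof uses no expansion of the
Biot--Savart law and no estimate on particle trajectories.
\end{abstract}

\section{Introduction}

\subsection{Main results}

We study the inviscid SQG equation on the torus $\bbT^2=(\bbR/\bbZ)^2$,
\begin{equation}\label{eq:SQG}\tag{SQG}
\left\{
\begin{aligned}
&\rd_t\tht+u\cdot\nb\tht=0,\\
&u=\nb^\perp\psi,\qquad \psi=(-\Delta)^{-\frac12}\tht .
\end{aligned}
\right.
\end{equation}
Here $\nb^\perp=(\rd_2,-\rd_1)$; the opposite convention amounts to replacing
$\tht$ by $-\tht$. Our purpose is to give a simple proof of two theorems of
Jeong and Kim \cite{JK}. The first says that small smooth data can become large
in $H^2$ arbitrarily fast.

\begin{maintheorem}[Strong norm inflation]\label{thm:A}
Let $\epsilon,\delta,A>0$. One can find $\tht_0\in C^\infty(\bbT^2)$ with
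$\nrm{\tht_0}_{H^2\cap W^{1,\infty}}<\epsilon$ and a time $\delta^*\in(0,\delta]$
such that the smooth solution of \eqref{eq:SQG} starting from $\tht_0$ is defined
on $[0,\delta^*]$ and
\[
\sup_{0\le t\le\delta^*}\nrm{\tht(t)}_{H^2}>A .
\]
\end{maintheorem}

\noindent The second says that the Cauchy problem cannot in general be solved in $H^2$.

\begin{maintheorem}[Nonexistence]\label{thm:B}
Let $\epsilon>0$. One can find $\tht_0\in H^2\cap W^{1,\infty}(\bbT^2)$ with
$\nrm{\tht_0}_{H^2\cap W^{1,\infty}}<\epsilon$ such that, for every $\delta>0$,
the class $L^\infty([0,\delta];H^2(\bbT^2))$ contains no solution of
\eqref{eq:SQG} starting from $\tht_0$.
\end{maintheorem}

\begin{remark}
Some comments on the statements and the proof are in order.
\begin{itemize}
\item Solutions are understood in the sense of distributions. No symmetry is
assumed of the solutions excluded by Theorem \ref{thm:B}.
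\item The data for Theorem \ref{thm:B} are sums of bubbles with amplitudes
$n^{-\alpha}$, as in \cite{JK}. We obtain the explicit range
$\frac12<\alpha<\frac{15}{28}$.
\item The inflation we obtain is a power of the number of bubbles
(Proposition \ref{prop:inflation}). The rate stated in \cite{JK} is logarithmic.
\item We do not treat the variants for other spaces and equations that are
indicated in the remarks of \cite{JK}.
\end{itemize}
\end{remark}

\subsection{Earlier work on SQG}

The following results locate $H^2$ within the Cauchy theory.
\begin{itemize}
\item \textbf{Above the critical space.} The equation is locally well-posed in
$H^s$ for $s>2$, where $\nrm{\nb u}_{L^\infty}\lesssim\nrm{\tht}_{H^s}$; see
\cite{CMT,KP}. This inequality is false for $s=2$.
\item \textbf{Critical spaces.} Elgindi and Masmoudi \cite{EM} proved mild
illposedness in $W^{1,\infty}$. Strong illposedness in $H^2$ was proved
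independently by Jeong and Kim \cite{JK} on $\bbT^2$ and by C\'ordoba and
Mart\'inez-Zoroa \cite{CMZ} on $\bbR^2$. The space $W^{3,1}(\bbR^2)$ was recently
treated by Cozzi, Harrison and Radke \cite{CHR}.
\item \textbf{Below the critical space.} Instantaneous loss of Sobolev regularity
is established in \cite{CMZ,CMX}.
\end{itemize}

\subsection{Earlier work on Euler}

Strong illposedness in critical Sobolev spaces was discovered by Bourgain and Li
\cite{BL} for the Euler equations. Shorter proofs were found by Elgindi and Jeong
\cite{EJ} in two dimensions and by Kim and Jeong \cite{KJ} in higher dimensions;
the bubble analysis of \cite{KJ} was sharpened by Bang and Cheskidov \cite{BC}.
From this line of work and from \cite{JK} we take the odd multiscale data, the
use of Hardy's inequality, and the idea of exploiting a hypothetical bound on the
critical norm.

\section{Ingredients of the proof}\label{sec:ingredients}

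\subsection{Strategy in the earlier proofs}

Suppose that $\tht$ is odd in both variables and nonnegative in the first
quadrant. The flow near the origin is then hyperbolic, and its strength is
measured by
\begin{equation}\label{eq:strain}
\int\frac{y_1y_2}{|y|^5}\,\tht(y)\,\ud y,
\end{equation}
the SQG analogue of the integral in the Key Lemma of Kiselev and \v{S}ver\'ak
\cite{KS}. This integral can be infinite for $\tht\in H^2$. The difficulty is that
the flow pushes $\tht$ towards an axis, where the kernel in \eqref{eq:strain}
vanishes, and so weakens itself.

In \cite{JK} this is overcome by following each bubble. A pointwise expansion of
$u_i/x_i$ with logarithmic remainders is used to confine the support to a sector,
to keep the bubbles ordered, to bound their heights, and to find for each bubble
a time during which it hardly moves. In \cite{CMZ} the solution is instead
approximated layer by layer and then perturbed near the origin.

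\subsection{A weighted integral}

We replace these steps by the study of
\[
L(t)=\int_Q\frac{\tht(t,x)}{(x_1+r)\,x_2^2}\,\ud x,\qquad Q:=(0,\tfrac12)^2,
\]
where $r>0$ is small. Let $N=\log(1/r)$, let $M$ bound $\nrm{\tht(t)}_{H^2}$, and
let $I(t)$ be the integral \eqref{eq:strain} over $Q\cap\{r<|y|<\frac18\}$.
Hardy's inequality gives $L\lesssim M\sqrt N$, which is sharp for a general datum.
Two observations improve this bound when a solution exists.

\medskip\noindent\textit{Monotonicity.} Write the stream function as
$\psi=x_1x_2\,a$. Then $u$ equals $a\,(x_1,-x_2)$ up to terms in $\nb a$, and the
weight in $L$ increases along that field. Since $\nb a\in L^2$, this leads to
$L'\ge cI^2-CM^2$. Thus $L$ cannot drop much, and the upper bound on $L$ forces
$I\lesssim MN^{1/4}$ at some time $t\le 1/M$.

\medskip\noindent\textit{No concentration at the axes.} By Hardy's inequality
again, sectors of opening $\eta$ along the axes contribute at most
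$CM\sqrt{1+\eta N}$ to $L$. The rest of $L$ is at most $C\eta^{-3}I$. So if the
flow has become weak, then $L$ is small. Optimizing in $\eta$ gives
$L(0)\lesssim MN^{13/28}$, and both theorems follow because
$\frac{13}{28}<\frac12$.

\medskip
The closest precedent we know is a heuristic in \cite[Section 2]{KJ}, where a
singularly weighted integral controlled by Hardy's inequality is formally
differentiated at $t=0$; the proof given there then proceeds by following
bubbles. Singular weights are a classical tool for blow-up in nonlocal transport
\cite{CCF}, monotone moments of flows that are odd in both variables appear in
\cite{ISG}, and Kiselev and Yao \cite{KY} derive growth of Sobolev norms from a
monotone quantity and interpolation. The symmetrization that produces $I^2$ is
familiar from Elgindi's fundamental model \cite{E}, and $a$ is an analogue of the
stream function divided by the radius in axisymmetric flow \cite{HL}.

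\subsection{Organization of the paper}

Section \ref{sec:key} contains the estimates at a fixed time. Section
\ref{sec:nonexist} proves the bound on $L(0)$ and Theorem \ref{thm:B}, and Section
\ref{sec:inflation} proves Theorem \ref{thm:A}. The letters $c,C$ denote positive
absolute constants.

\section{The Key Lemma}\label{sec:key}

Call $\tht\in H^2(\bbT^2)$ \emph{admissible} if it is odd in $x_1$ and in $x_2$,
is nonnegative in $Q$, and vanishes in a neighborhood of each of the points
$(s,0)$ and $(0,s)$ with $0<s<\frac12$. Both $L^2$ estimates in this section come
from Minkowski's inequality and the dilation bound
\begin{equation}\label{eq:dilation}
\nrm{g(s_1x_1,s_2x_2)}_{L^2(Q)}\le(s_1s_2)^{-\frac12}\nrm{g}_{L^2(Q)},
\qquad 0<s_1,s_2\le1 .
\end{equation}

\begin{lemma}[Hardy's inequality]\label{lem:hardy}
If $\tht$ is admissible, then $h:=(x_1^{-2}+x_2^{-2})\,\tht$ satisfies
$\nrm{h}_{L^2(Q)}\le C\nrm{\tht}_{H^2}$.
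\end{lemma}

\begin{proof}
For almost every $x_1\in(0,\frac12)$, the function $\tht(x_1,\cdot)$ is in $H^2$
and vanishes near $0$. Taylor's formula gives
$x_2^{-2}\tht(x)=\int_0^1(1-s)(\rd_2^2\tht)(x_1,sx_2)\,\ud s$, and we apply
\eqref{eq:dilation}. The term $x_1^{-2}\tht$ is symmetric.
\end{proof}

Our substitute for the Key Lemma of \cite{KS,JK} is an exact formula for the
velocity together with a one-sided bound.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\tht$ be admissible, and set $a:=\psi/(x_1x_2)$ in $Q$. Then
\begin{equation}\label{eq:u}
u_1=x_1(a+x_2\rd_2a),\qquad u_2=-x_2(a+x_1\rd_1a),\qquad
\nrm{a}_{H^1(Q)}\le C\nrm{\tht}_{H^2},
\end{equation}
and for every $x\in Q$,
\begin{equation}\label{eq:lower}
a(x)\ge c\int_{\{y\in Q\,:\,|x|<|y|<\frac18\}}\frac{y_1y_2}{|y|^5}\,\tht(y)\,\ud y
\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $u$ are the product rule. Since $\psi\in H^3$ is odd in both
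variables,
\[
a(x)=\int_0^1\!\!\int_0^1(\rd_1\rd_2\psi)(s_1x_1,s_2x_2)\,\ud s_1\ud s_2 .
\]
Differentiating under the integral and using \eqref{eq:dilation}, we get
$\nrm{a}_{H^1(Q)}\le4\nrm{\rd_1\rd_2\psi}_{H^1(Q)}\le C\nrm{\tht}_{H^2}$.
(This is immediate for the partial Fourier sums of $\psi$, and passes to the limit.)

For \eqref{eq:lower} we use
$(-\Delta)^{-1/2}=\pi^{-1/2}\int_0^\infty\tau^{-1/2}e^{\tau\Delta}\,\ud\tau$.
On periodic functions that are odd in both variables, $e^{\tau\Delta}$ is the
Dirichlet heat semigroup of $Q$. Hence
\begin{equation}\label{eq:heat}
\psi(x)=\frac1{\sqrt\pi}\int_Q\int_0^\infty
p_\tau(x_1,y_1)\,p_\tau(x_2,y_2)\,\frac{\ud\tau}{\sqrt\tau}\ \tht(y)\,\ud y,
\end{equation}
where $p_\tau\ge0$ is the Dirichlet heat kernel of $(0,\frac12)$. We recall the
proof of the standard bound
\begin{equation}\label{eq:kernel}
p_\tau(s,s')\ge c\,ss'\,\tau^{-\frac32}\qquad\text{for }
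0<s,s'\le\sqrt\tau\le\tfrac14 .
\end{equation}
By the maximum principle, $p_\tau$ dominates the Dirichlet heat kernel of
$(0,\ell)$ with $\ell=2\sqrt\tau$. Since $|\sin kz|\le k\sin z$ on $[0,\pi]$,
\[
p_\tau(s,s')\ge\frac2\ell\sum_{k\ge1}e^{-\frac{\pi^2k^2}4}
\sin\frac{k\pi s}\ell\sin\frac{k\pi s'}\ell
\ge\frac2\ell\Big(e^{-\frac{\pi^2}4}-\sum_{k\ge2}k^2e^{-\frac{\pi^2k^2}4}\Big)
\sin\frac{\pi s}\ell\sin\frac{\pi s'}\ell .
\]
The bracket is positive, and $\sin(\pi s/\ell)\ge2s/\ell$ for $s\le\ell/2$. This
proves \eqref{eq:kernel}.

The integrand in \eqref{eq:heat} is nonnegative, so we may keep only the region
$|x|<|y|<\frac18$, $|y|^2<\tau<4|y|^2$. There \eqref{eq:kernel} applies to both
factors, and the integral in $\tau$ is at least $c\,x_1x_2y_1y_2|y|^{-5}$.
Dividing by $x_1x_2$ gives \eqref{eq:lower}.
\end{proof}

\section{Nonexistence}\label{sec:nonexist}

Let $\tht\in L^\infty([0,T];H^2)$ solve \eqref{eq:SQG}. Then
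$\rd_t\tht\in L^\infty([0,T];L^2)$, so we may take $\tht$ to be Lipschitz in time
with values in $L^2$. The $H^2$ bound then holds at every time, and by
interpolation $\tht$ and $u$ are continuous in $(t,x)$. Moreover, $u$ is bounded in
$H^2$ and hence log-Lipschitz in $x$, uniformly in $t$. We use the classical fact
that a continuous, divergence-free, uniformly log-Lipschitz field has unique
trajectories, which form a flow $\Phi_t$ of area-preserving homeomorphisms
\cite[Chapter 2]{MP}.

The next proposition is standard (compare \cite{Y,JK}), and it contains all that we
need to know about the flow.

\begin{proposition}\label{prop:flow}
Let $\tht\in L^\infty([0,T];H^2)$ solve \eqref{eq:SQG} with admissible datum
$\tht_0$. Then for all $t\in[0,T]$ we have $\tht(t)\circ\Phi_t=\tht_0$ and
$\Phi_t(Q)=Q$, and $\tht(t)$ is admissible.
\end{proposition}

\begin{proof}
We first prove uniqueness by Yudovich's argument. Let $(\tilde\tht,\tilde u)$ be
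another solution in this class with the same datum, and put $f=\tht-\tilde\tht$
and $E=\nrm{f}_{L^2}^2$. We have
$\rd_tf+\tilde u\cdot\nb f=-(u-\tilde u)\cdot\nb\tht$. The Sobolev inequality
$\nrm{\nb\tht}_{L^p}\le C\sqrt p\,\nrm{\tht}_{H^2}$ gives, for $p\ge4$,
\[
E'\le2\nrm{u-\tilde u}_{L^2}\nrm{\nb\tht}_{L^p}
\nrm{f}_{L^2}^{1-\frac2p}\nrm{f}_{L^\infty}^{\frac2p}\le K\sqrt p\,E^{1-\frac1p},
\]
with $K$ independent of $p$ and $t$. Thus $E(t)\le(Kt/\sqrt p)^p$, and letting
$p\to\infty$ gives $E=0$.

Since $-\tht(t,-x_1,x_2)$ and $-\tht(t,x_1,-x_2)$ are solutions with datum
$\tht_0$, it follows that $\tht(t)$ is odd in both variables. Then $u_i$ is odd and
periodic in $x_i$, so it vanishes on the lines $x_i=0$ and $x_i=\frac12$.
Therefore $\Phi_t$ maps $Q$, and each open side of $Q$, onto itself.

The spatial mollifications $\tht^\nu$ of $\tht$ satisfy
$(\rd_t+u\cdot\nb)\tht^\nu\to0$ in $L^1([0,T];L^2)$ as $\nu\to0$. Integrating along
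the area-preserving flow gives $\tht(t)\circ\Phi_t=\tht_0$. As $\Phi_t$ is a
homeomorphism, $\tht(t)$ inherits the sign and vanishing conditions from $\tht_0$.
\end{proof}

We come to the main estimate, a necessary condition for solvability in $H^2$.

\begin{proposition}\label{prop:main}
Let $M>0$, and let $\tht$ solve \eqref{eq:SQG} on $[0,1/M]$ with admissible datum
$\tht_0$ and with $\nrm{\tht(t)}_{H^2}\le M$ on this interval. Then for
$0<r<\frac18$,
\[
\int_Q\frac{\tht_0(x)}{(x_1+r)\,x_2^2}\,\ud x\le CM\Big(\log\frac1r\Big)^{\frac{13}{28}} .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:flow}, Lemmas \ref{lem:hardy} and \ref{lem:key} apply at
every time. Set $N=\log(1/r)\ge2$ and $D=\{x\in Q:r<|x|<\frac18\}$, and define
\[
w=\frac1{(x_1+r)x_2^2},\qquad \rho=\frac{x_1x_2}{|x|^5}\,\tht,\qquad
L(t)=\int_Q\tht w\,\ud x,\qquad I(t)=\int_D\rho\,\ud x .
\]

\medskip\noindent\textbf{1. Upper bounds for $L$.}
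From $|x|+r\le(x_1+r)+x_2$ we get $(|x|+r)\,w\le x_2^{-2}+(x_1x_2)^{-1}$. Hence
\begin{equation}\label{eq:pointwise}
0\le\tht w\le\frac{2h}{|x|+r}\qquad\text{in }Q .
\end{equation}
Since $\int_Q(|x|+r)^{-2}\,\ud x\le CN$, the Cauchy--Schwarz inequality and Lemma
\ref{lem:hardy} give
\begin{equation}\label{eq:L1}
0\le L(t)\le CM\sqrt N .
\end{equation}
Next let $0<\eta<1$ and $S=\{x\in D:x_1x_2\ge\eta|x|^2\}$. Because
$h=|x|^2(x_1x_2)^{-2}\tht$, on $S$ we have
\[
\tht w\le\frac{2h}{|x|}=2\Big(\frac{|x|^2}{x_1x_2}\Big)^3\rho\le2\eta^{-3}\rho .
\]
The set $Q\setminus S$ is covered by $\{|x|\le r\}$, $\{|x|\ge\frac18\}$ and two
sectors of total opening at most $\pi\eta$. Thus
$\int_{Q\setminus S}(|x|+r)^{-2}\,\ud x\le C(1+\eta N)$. Applying
\eqref{eq:pointwise} and Cauchy--Schwarz on $Q\setminus S$, we obtain
\begin{equation}\label{eq:L2}
L(t)\le2\eta^{-3}I(t)+CM\sqrt{1+\eta N} .
\end{equation}

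\medskip\noindent\textbf{2. Monotonicity.}
By \eqref{eq:u} and $a\ge0$,
\begin{equation}\label{eq:uw}
u\cdot\nb w=w\Big(2(a+x_1\rd_1a)-\frac{x_1}{x_1+r}(a+x_2\rd_2a)\Big)
\ge wa-2w|x||\nb a| .
\end{equation}
The same formula and \eqref{eq:pointwise} show that
$\tht\,|u\cdot\nb w|\le4h\,(a/r+|\nb a|)$, which is bounded in $L^1(Q)$ uniformly in
time. By Fubini's theorem we may therefore differentiate
$L(t)=\int_Q\tht_0\,(w\circ\Phi_t)\,\ud x$. That is, $L$ is Lipschitz and, for almost
every $t$,
\[
L'=\int_Q\tht\,u\cdot\nb w\,\ud x
\ge\int_Q\tht wa\,\ud x-4\int_Qh\,|\nb a|\,\ud x
\ge\int_D\tht wa\,\ud x-CM^2 .
\]
Here we used \eqref{eq:uw} and \eqref{eq:pointwise}, and then the $L^2$ bounds on
$h$ and $\nb a$. On $D$ we have $w\ge\frac12|x|^{-3}\ge x_1x_2|x|^{-5}$, so
$\tht w\ge\rho$. By \eqref{eq:lower} and symmetry in $x$ and $y$,
\[
\int_D\tht wa\,\ud x\ge c\iint_{\{x,y\in D\,:\,|x|<|y|\}}\rho(x)\rho(y)\,\ud x\,\ud y
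=\frac c2\,I^2 .
\]
After renaming the constant, we have shown that
\begin{equation}\label{eq:mono}
L'(t)\ge c\,I(t)^2-CM^2 .
\end{equation}

\medskip\noindent\textbf{3. Conclusion.}
Integrating \eqref{eq:mono} over $[0,1/M]$ and using \eqref{eq:L1} gives
$\int_0^{1/M}I^2\,\ud t\le CM\sqrt N$. So $I(t_*)\le CMN^{1/4}$ for some
$t_*\in[0,1/M]$. Now integrate \eqref{eq:mono} over $[0,t_*]$ and apply
\eqref{eq:L2} at $t_*$:
\[
L(0)\le L(t_*)+CM\le CM\Big(\eta^{-3}N^{\frac14}+\sqrt{1+\eta N}\Big).
\]
The choice $\eta=N^{-1/14}$ yields $L(0)\le CMN^{13/28}$.
\end{proof}

\noindent\textbf{Choice of initial data.}
Fix once and for all a nonnegative, nonzero
$\phi\in C_c^\infty((\frac18,\frac14)^2)$. For a nonnegative sequence
$b=(b_n)_{n\ge1}\in\ell^2$, put
\begin{equation}\label{eq:data}
\tht_0(x)=\sum_{n\ge1}b_n\,2^{-n}\phi(2^nx),\qquad x\in Q,
\end{equation}
and extend $\tht_0$ to $\bbT^2$ so that it is odd in both variables. The terms are
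supported in the disjoint squares $(2^{-n-3},2^{-n-2})^2$. The $L^2$ norm of the
Hessian of $2^{-n}\phi(2^nx)$ and the $L^\infty$ norm of its gradient do not depend
on $n$. Hence $\tht_0$ is admissible, and
\begin{equation}\label{eq:small}
\nrm{\tht_0}_{H^2\cap W^{1,\infty}}\le C_0\nrm{b}_{\ell^2} .
\end{equation}
Take $r=2^{-m-3}$ with $m\ge1$. On the first $m$ squares we have
$w\ge(2x_1x_2^2)^{-1}$, and by scaling the integral of $2^{-n}\phi(2^nx)$ against
this function is a positive constant independent of $n$. Proposition
\ref{prop:main} therefore gives the following: \emph{if the datum \eqref{eq:data}
has a solution on $[0,1/M]$ whose $H^2$ norm stays at most $M$, then}
\begin{equation}\label{eq:necessary}
\sum_{n=1}^mb_n\le C_1M\,m^{\frac{13}{28}}\qquad\text{\emph{for all} }m\ge1 .
\end{equation}
The constants $C_0$ and $C_1$ depend only on $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
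Fix $\frac12<\alpha<\frac{15}{28}$ and let $b_n=\kappa n^{-\alpha}$. By
\eqref{eq:small}, $\nrm{\tht_0}_{H^2\cap W^{1,\infty}}<\epsilon$ if $\kappa>0$ is
small. Suppose that there is a solution $\tht\in L^\infty([0,\delta];H^2)$, and let
$M$ be the larger of its norm and $1/\delta$. Then \eqref{eq:necessary} gives
$\kappa\,m^{1-\alpha}\le C_1Mm^{13/28}$ for all $m$. This is impossible, because
$1-\alpha>\frac{13}{28}$.
\end{proof}

\section{Norm inflation for smooth data}\label{sec:inflation}

We recall the classical local theory \cite{CMT,KP}. A smooth datum has a unique
smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\nrm{\tht(t)}_{H^3}$ is unbounded as $t\to T^*$. Moreover,
\[
\frac{\ud}{\ud t}\nrm{\tht}_{H^3}\le
C\big(\nrm{\nb u}_{L^\infty}+\nrm{\nb\tht}_{L^\infty}\big)\nrm{\tht}_{H^3} .
\]
Splitting the Fourier series at $|k|=2+\nrm{\tht}_{H^3}$ and applying
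Cauchy--Schwarz to each part gives the logarithmic inequality of Brezis and
Gallouet \cite{BG},
\[
\nrm{\nb u}_{L^\infty}+\nrm{\nb\tht}_{L^\infty}\le C\sum_{k\in\bbZ^2}|k||\hat\tht(k)|
\le C\big(1+\nrm{\tht}_{H^2}\big)\log\big(2+\nrm{\tht}_{H^3}\big).
\]
By Gronwall's inequality for $\log(2+\nrm{\tht}_{H^3})$, a smooth solution
therefore continues as long as its $H^2$ norm stays bounded.

\begin{proposition}[Quantitative norm inflation]\label{prop:inflation}
Let $\kappa>0$ and $m\ge1$. Let $\tht_0\in C^\infty(\bbT^2)$ be given by
\eqref{eq:data} with $b_n=\kappa m^{-1/2}$ for $n\le m$ and $b_n=0$ for $n>m$, and set
\[
M=\frac{\kappa}{2C_1}\,m^{\frac1{28}} .
\]
Then $\nrm{\tht_0}_{H^2\cap W^{1,\infty}}\le C_0\kappa$, and for some
$\delta^*\in(0,1/M]$ the smooth solution is defined on $[0,\delta^*]$ and satisfies
$\sup_{[0,\delta^*]}\nrm{\tht(t)}_{H^2}>M$.
\end{proposition}

\begin{proof}
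The bound on $\tht_0$ is \eqref{eq:small}. If there is no such $\delta^*$, then
$\nrm{\tht(t)}_{H^2}\le M$ on $[0,1/M]\cap[0,T^*)$, so $T^*>1/M$ by the continuation
criterion. Then \eqref{eq:necessary} gives
$\kappa\sqrt m\le C_1Mm^{13/28}=\frac12\kappa\sqrt m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:inflation} with $\kappa=\epsilon/(2C_0)$ and with $m$ so
large that $M\ge\max\{A,1/\delta\}$.
\end{proof}

\end{document}
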